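# The List Packing Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Cames van Batenburg, Davies and Kang conjectured that the list packing number of a graph is at most a constant times its list chromatic number. We disprove this conjecture and its fractional weakening. The ratio of the two parameters can be as large as $(\ln\ln\chi_\ell)^{1/2-o(1)}$. We also prove that every $n$-vertex graph has list packing number $O(\chi_\ell+\ln n)$. Hence graphs with a large ratio must have exponentially many vertices.

## 1. Introduction

A *$K$-assignment* $L$ gives each vertex of a graph $G$ a list of $K$ colors. An *$L$-coloring* is a proper coloring from these lists.

- An *$L$-packing* is a family of $K$ $L$-colorings that together use every color of $L(v)$ at every vertex $v$.
- A *fractional $L$-packing* is a random $L$-coloring $\varphi$ with $\mathbb P(\varphi(v)=c)=1/K$ for all $v$ and all $c\in L(v)$.

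Let $\chi_\ell(G)$, $\chi_\ell^\bullet(G)$ and $\chi^\star_\ell(G)$ be the least $K$ for which every $K$-assignment admits, respectively, a coloring, a fractional packing and a packing. Then $\chi_\ell\le\chi^\bullet_\ell\le\chi^\star_\ell$.

List packing was suggested by Alon, Fellows and Hare [2] and developed by Cambie, Cames van Batenburg, Davies and Kang [4, 5]. Their main conjecture is the following.

**List Packing Conjecture** [4, Conjecture 1]. *There is a constant $A$ such that $\chi^\star_\ell(G)\le A\chi_\ell(G)$ for every graph $G$.*

They also conjectured the weaker bound $\chi^\bullet_\ell(G)\le A\chi_\ell(G)$ [5, Conjecture 8(i)].

**Previous results.** Even cycles show that $A\ge3/2$ is necessary [4], and to my knowledge no larger ratio was known. The authors of [5] remark that they know no graph with $\chi_\ell^\star\ge\chi_\ell+2$.

In the other direction, it is proved in [4] that $\chi^\star_\ell$ is at most twice the degeneracy. By a theorem of Alon [1], it is therefore at most exponential in $\chi_\ell$. For graphs with $n$ vertices, maximum degree $\Delta$ and fractional chromatic number $\chi_f$, the same paper proves
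$$\chi^\star_\ell\le 1+\Delta+\chi_\ell\qquad\text{and}\qquad\chi^\star_\ell\le(5+o(1))\chi_f\ln n.$$
Zhang [11] recently proved $\chi^\star_\ell\le\Delta+o(\Delta)$.

**New results.** Both conjectures are false.

**Theorem 1.**

(a) *For every $0<\varepsilon<1/2$ there are graphs $G$ with arbitrarily large $\chi_\ell(G)$ such that*
$$\chi^\star_\ell(G)\ \ge\ \chi^\bullet_\ell(G)\ \ge\ \chi_\ell(G)\,\bigl(\ln\ln\chi_\ell(G)\bigr)^{1/2-\varepsilon}.$$

(b) *For every $A$ there are a constant $B$ and graphs $G$ with arbitrarily large $\chi_\ell(G)$ such that $\chi^\bullet_\ell(G)>A\chi_\ell(G)$ and $|V(G)|\le e^{B\chi_\ell(G)}$.*

The exponential order in (b) is necessary once $A$ is large.

**Theorem 2.** *There is an absolute constant $A_0$ such that every $n$-vertex graph $G$ satisfies $\chi^\star_\ell(G)\le A_0(\chi_\ell(G)+\ln n)$.*

**Method.** We adapt the pasting step of the scheme with which Steiner [9] disproved Woodall's conjecture. He joins two cliques almost completely, so that a color can be repeated only across a missing edge. He then pastes in one gadget for every precoloring, with lists chosen to defeat that precoloring. This scheme builds on Barát, Joret and Wood [3], and we use their version of the join, in which the missing edges form a perfect matching. Pasting for every precoloring goes back to Erdős, Rubin and Taylor [7].

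Unrestricted pasting would raise $\chi_\ell$ as well. We therefore join many cliques along a layered graph, and paste only on certain *admissible* sets. The layered graph resembles Zykov's construction and the graphs of large fractional chromatic number in [6]. A packing must use every color of every list, and this forces one of its colorings to meet the gadget that defeats it. A single coloring has enough freedom to avoid all gadgets, even with much shorter lists.

The proofs use only Hall's theorem and the inequalities of Markov, Chebyshev and Chernoff.

## 2. The construction

Let $R$ be a sufficiently large integer, and put
$$h=R^2,\quad \lambda=\lceil\ln h\rceil,\quad \kappa=240R\lambda,\quad C=\Bigl\lfloor\frac{h}{2\lambda+4}\Bigr\rfloor,\quad T=8C,\quad z=4^hT.$$
Note that $C/\kappa=\Theta(R/\ln^2R)$.

**The layered graph.** We define disjoint *levels* $V_1,\dots,V_h$, whose elements are called *nodes*. Set
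$$X_j=V_1\times\dots\times V_{j-1},\qquad n_j=|X_j|,\qquad V_j=X_j\times\mathbb Z_{m_j},$$
where $X_1$ consists of the empty tuple, and
$$m_1=Tz,\qquad m_j=4(128\,n_j)^C\quad(j\ge2).$$
The elements of $X_j$ are the *blocks* of level $j$. If $x=(v_1,\dots,v_{j-1})$, then $v_1,\dots,v_{j-1}$ are the *parents* of the block $x$ and of each node $(x,r)$.

Put
$$M=\binom{Tz}{z}\prod_{j=1}^h|V_j|.$$
Let $k$ be any positive multiple of $M^5$, and let $K=Ck$. All the numbers $m_j$ and $n_j$ divide $k$. Each of $h$, $\sum_j m_j$ and $\sum_j|V_j|$ is at most $M$.

**The core.** Replace each node $v$ by a clique $Q_v=\{v\}\times[k]$. We call $i$ the *position* of the vertex $(v,i)$. Whenever $v'$ is a parent of $v$, join $(v,i)$ to $(v',i')$ for all $i\ne i'$. The resulting graph is the *core*. Vertices with the same position are nonadjacent, and there are no edges between different cliques of the same level.

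If $v=(x,r)\in V_j$, then the vertex $(v,i)$ belongs to level $j$ and to block $x$. Its *label* is $r+i\in\mathbb Z_{m_j}$.

The labels divide $Q_v$ into $m_j$ *classes* of size $k/m_j$. Let $W(x,a)$ be the set of vertices in block $x$ with label $a$. It contains one vertex of each position, so $|W(x,a)|=k$.

**Pasting.** Fix a set $H$ of $TK$ colors. A set $N$ of $K$ core vertices is *admissible* if

- its vertices all have the same level $j\ge2$ and the same label, and
- it has at most $b_j:=8CK/n_j$ vertices in each block.

For every admissible $N$ and every $K$-subset $S\subseteq H$, add a new vertex $u_{N,S}$ with neighborhood $N$. Call the resulting graph $G=G(R,k)$.

Level $j$ has $n_jk$ vertices of each label. So the number of vertices pasted on level $j$ is at most
$$m_j\binom{n_jk}{K}\binom{TK}{K}\le m_j\Bigl(\frac{en_j}{C}\Bigr)^K(eT)^K\le m_j(64n_j)^K.\tag{1}$$

We will prove the following two propositions.

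**Proposition 3.** $\chi^\bullet_\ell(G)>Ck$.

**Proposition 4.** $\chi_\ell(G)\le\kappa k$.

*Proof of Theorem 1.* Since $G$ contains $k$-cliques, the propositions give
$$k\le\chi_\ell(G)\le\kappa k,\qquad \frac{\chi^\bullet_\ell(G)}{\chi_\ell(G)}>\frac C\kappa=\Theta\Bigl(\frac{R}{\ln^2R}\Bigr).$$
For fixed $R$, (1) gives $|V(G)|\le Mk+M(64M)^{Ck}=e^{O_R(k)}$. This proves (b).

For (a), take $k=M^5$ and write $n_{h+1}=\prod_j|V_j|$. We have $n_2=Tz$, and $n_{j+1}=n_j^2m_j\le n_j^{3C}$ for $j\ge2$. Hence
$$\ln M\le Tz+(3C)^h\ln(Tz).$$
It follows that $\ln\ln\chi_\ell(G)=O(h\ln h)=O(R^2\ln R)$. Letting $R\to\infty$ proves (a). ∎

## 3. Lists with no fractional packing

We prove Proposition 3. It suffices to find one $K$-assignment with no fractional packing. Indeed, if $\chi^\bullet_\ell(G)=K'\le K$, then every $K$-assignment has a fractional packing: choose a uniformly random $K'$-subset of each list, and then sample from a fractional packing of these sublists.

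### The lists

Assign to each color $c\in H$ a $z$-subset $Z_1(c)$ of $V_1$, using every $z$-subset equally often. This is possible because $\binom{Tz}{z}$ divides $|H|$. For $j\ge2$ put
$$X_j(c)=Z_1(c)\times\dots\times Z_{j-1}(c),\qquad Z_j(c)=X_j(c)\times\mathbb Z_{m_j}.$$

These sets have a simple description in terms of words over the alphabet $V_1$. The word of a node in $V_1$ is that node. For $j\ge2$, the word of a block $x\in X_j$, and of each node $(x,r)$, is the concatenation of the words of its parents. It has length $w_j=2^{j-2}$. Induction on $j$ gives two facts.

- A node lies in $Z_j(c)$, or a block lies in $X_j(c)$, exactly when all its letters lie in $Z_1(c)$.
- The letters of a uniformly random block of $X_j$ are independent and uniform in $V_1$. Those of a uniformly random block of $X_j(c)$ are independent and uniform in $Z_1(c)$.

In particular, $|X_j(c)|=n_jT^{-w_j}$. Also, by considering its first letter, we see that a node $v\in V_j$ lies in $Z_j(c)$ for at most $|H|/T=K$ colors $c$.

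For $v\in V_j$, give each vertex of $Q_v$ all colors $c\in H$ with $v\in Z_j(c)$. Fill up its list to size $K$ with colors outside $H$. Give $u_{N,S}$ the list $S$. Call this $K$-assignment $L$.

**Lemma 5.** *Let $j\ge2$. Choose $c\in H$ uniformly, and then $x\in X_j(c)$ uniformly. For every $\mathcal B\subseteq X_j$,*
$$\mathbb P(x\in\mathcal B)\le\frac{|\mathcal B|}{n_j}+\frac1{8C}.$$

*Proof.* The word of $x$ has a repeated letter with probability at most $w_j^2/z\le1/(8C)$. A fixed block $x_0$ with distinct letters lies in $X_j(c)$ with probability
$$\prod_{i=0}^{w_j-1}\frac{z-i}{Tz-i}\le T^{-w_j}.$$
Since $|X_j(c)|=n_jT^{-w_j}$, we get $\mathbb P(x=x_0)\le1/n_j$. ∎

### Colors must spread over many labels

Fix an $L$-coloring $\varphi$ and a color $c\in H$. Call a node $v$ *occupied* if $c$ appears on $Q_v$. Let $p_j$ be the fraction of nodes of $Z_j(c)$ that are occupied. For $j\ge2$, let $q_j$ be the fraction of pairs $(x,a)\in X_j(c)\times\mathbb Z_{m_j}$ such that $c$ appears on $W(x,a)$.

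**Lemma 6.** $\displaystyle\sum_{j=2}^hq_j\ge\sum_{j=1}^hp_j-\lambda-2$.

*Proof.* Put $P_j=\sum_{i<j}p_i$. Call a block *locked* if it has an occupied parent. The fraction of blocks of $X_j(c)$ that are not locked is $\prod_{i<j}(1-p_i)\le e^{-P_j}$.

Suppose $x$ is locked, and $c$ appears at position $i$ in the clique of one of its parents. Then every vertex of block $x$ colored $c$ has position $i$. So distinct occupied nodes $(x,r)$ carry $c$ on distinct labels $r+i$. It follows that
$$q_j\ge p_j-\min\{p_j,e^{-P_j}\}\qquad(j\ge2).$$
For $j=1$ the right-hand side is zero.

It remains to bound the sum of the minima. The indices with $P_j\le\ln h$ form an initial interval, on which the sum of the $p_j$ is at most $\ln h+1$. Every other index has $e^{-P_j}<1/h$. Therefore $\sum_j\min\{p_j,e^{-P_j}\}\le\lambda+2$. ∎

### Proof of Proposition 3

Suppose that $\varphi$ is a fractional $L$-packing. If $v\in Z_j(c)$, then each of the $k$ vertices of $Q_v$ receives $c$ with probability $1/K$, and these events are disjoint. Thus $\mathbb E\,p_j=1/C$. By Lemma 6 and the choice of $C$, for every $c\in H$,
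$$\mathbb E\sum_{j=2}^hq_j\ge\frac hC-\lambda-2\ge\frac h{2C}.$$
By averaging, we can fix a level $j\ge2$, a label $a\in\mathbb Z_{m_j}$ and an outcome $\varphi$ such that
$$\mathbb P\bigl(c\text{ appears on }W(x,a)\bigr)\ge\frac1{2C},\tag{2}$$
where $(c,x)$ is chosen as in Lemma 5.

Consider sets of vertices of level $j$ and label $a$ that have at most $b_j$ vertices in each block and receive pairwise distinct colors from $H$. Let $N$ be a maximal such set, and suppose $|N|<K$.

Let $\mathcal B$ be the set of blocks containing exactly $b_j$ vertices of $N$. Then $|\mathcal B|<K/b_j=n_j/(8C)$. By maximality, if $c\in H$ appears on $W(x,a)$, then $c\in\varphi(N)$ or $x\in\mathcal B$. By Lemma 5, the probability in (2) is therefore at most
$$\frac1T+\frac1{8C}+\frac1{8C}=\frac3{8C},$$
a contradiction.

Hence $N$ has a subset $N'$ of size $K$. This subset is admissible, and $S=\varphi(N')$ is a $K$-subset of $H$. Every color in the list of $u_{N',S}$ appears on its neighborhood. This contradicts the fact that $\varphi$ is an $L$-coloring. ∎

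## 4. Coloring from short lists

We prove Proposition 4. Put $\ell=\kappa k$, and now let $L$ be an arbitrary $\ell$-assignment of $G$.

### Popular colors and bad blocks

For a node $v$, let $f_v(c)$ be the fraction of vertices of $Q_v$ whose lists contain $c$. Define
$$\rho(c)=\sum_{j=1}^h\frac1{|V_j|}\sum_{v\in V_j}f_v(c).$$
Then $\sum_c\rho(c)=h\ell$. Call $c$ *popular* if $\rho(c)>R$. There are at most $h\ell/R=R\ell$ popular colors.

The *load* of $c$ at a block $x$ is
$$g_x(c)=\sum_{v\text{ a parent of }x}f_v(c).$$
Call $x$ *bad* if more than $\ell/4$ unpopular colors have load greater than $3R$ at $x$.

**Lemma 7.** *Every admissible set has at most $\ell/4$ vertices in bad blocks.*

*Proof.* Choose $x\in X_j$ uniformly. Its parents are independent and uniform in their levels. Since $e^t\le1+2t$ on $[0,1]$, we have $\mathbb E\,e^{g_x(c)}\le e^{2\rho(c)}$. For unpopular $c$, Markov's inequality applied to $e^{g_x(c)}-1$ gives
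$$\mathbb P(g_x(c)>3R)\le\frac{e^{2\rho(c)}-1}{e^{3R}-1}\le\frac{2\rho(c)e^{2R}}{e^{3R}/2}=4\rho(c)e^{-R}.$$
Summing over unpopular $c$ and applying Markov's inequality again, we find that $x$ is bad with probability at most $16he^{-R}$.

The number of vertices that an admissible set in level $j$ has in bad blocks is therefore at most
$$16he^{-R}n_jb_j=128hC^2e^{-R}k\le128R^6e^{-R}k\le\ell/4.\qquad∎$$

### A random experiment

Independently for each color $c$, make the following independent choices:

- a uniform *type* in $\{1,2,3\}$;
- a *flag*, present with probability $1/(40R)$;
- for each level $j$, a uniform label $a_j(c)\in\mathbb Z_{m_j}$.

Then, using fresh randomness, treat $c$ according to its type.

**Type 1.** Choose a uniform position $i\in[k]$. *Offer* $c$ to every core vertex $y$ of position $i$ such that $c\in L(y)$ and at least one of the following holds:

- $y$ is in a bad block;
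- $c$ is popular and flagged.

**Type 2.** For every $j$, each node $v\in V_j$ chooses a uniform vertex $y_v\in Q_v$ among those with label $a_j(c)$. Independently, $v$ *wakes* with probability $1/(6R)$. It *claims* $c$ if it wakes and $c\in L(y_v)$. Offer $c$ to $y_v$ if $v$ claims $c$ and no parent of $v$ does.

**Type 3.** Choose a uniform level $j$. *Reserve* $c$ for the vertices of level $j$ with label $a_j(c)$. Do not offer it to any vertex.

In every case, the vertices to which $c$ is offered form an independent set, and they all have $c$ in their lists. Call a core vertex *left over* if it receives no offer.

**Lemma 8.** *Each core vertex is left over with probability at most $1/h$. For two distinct vertices of the same clique $Q_v$, the events of being left over have nonpositive covariance.*

*Proof.* Let $\pi_c(y)$ be the probability that $c$ is offered to $y$. Then $y$ is left over with probability $\prod_c(1-\pi_c(y))$. For the first statement it suffices to show that $\sum_c\pi_c(y)\ge\lambda$. Let $y\in Q_v$ lie in block $x$.

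If $x$ is bad, then $\pi_c(y)\ge1/(3k)$ for all $c\in L(y)$. The sum is at least $\kappa/3\ge\lambda$.

If $L(y)$ contains at least $\ell/2$ popular colors, then each of them has $\pi_c(y)\ge1/(120Rk)$. The sum is at least $\kappa/(240R)=\lambda$.

Otherwise, at least $\ell/4$ colors $c\in L(y)$ satisfy $g_x(c)\le3R$. Fix one, and condition on its having type 2. For every node $v'$, the vertex $y_{v'}$ is uniform in $Q_{v'}$, so $v'$ claims $c$ with probability $f_{v'}(c)/(6R)$. Thus some parent of $v$ claims $c$ with probability at most $1/2$. The choices in the level of $v$ are independent of those in earlier levels. Hence
$$\pi_c(y)\ge\frac13\cdot\frac1k\cdot\frac1{6R}\cdot\frac12=\frac1{36Rk},$$
and the sum is at least $\kappa/(144R)\ge\lambda$.

Finally, no color is offered to two distinct vertices $y,y'$ of one clique. So the probability that both are left over is
$$\prod_c\bigl(1-\pi_c(y)-\pi_c(y')\bigr)\le\prod_c\bigl(1-\pi_c(y)\bigr)\bigl(1-\pi_c(y')\bigr).\qquad∎$$

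Put $s_j=k/(hm_j)$. Then $s_j\ge k/M^2\ge k^{3/5}$.

**Lemma 9.** *With positive probability, all of the following hold.*

1. *At most $\ell/4$ colors are both popular and flagged.*
2. *For every $j$, every class in level $j$ has at most $2s_j$ leftover vertices.*
3. *For every $j$, every core vertex of level $j$ has at least $2s_j$ colors of its list reserved for it.*
4. *If $N$ has level $j$ and label $a$, then every pasted vertex $u=u_{N,S}$ has fewer than $\ell/2$ colors $c\in L(u)$ with $a_j(c)=a$.*

*Proof.* We show that each statement fails with probability at most $1/10$ when $R$ is large.

For statement 1, the expected number of popular flagged colors is at most $\ell/40$. Apply Markov's inequality.

For statement 2, Lemma 8 shows that the number of leftover vertices in a class has mean and variance at most $s_j$. By Chebyshev's inequality it exceeds $2s_j$ with probability at most $1/s_j\le M^2/k$. There are at most $M^2$ classes, so the total failure probability is at most $1/M$.

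For statement 3, the number of reserved colors in a list is binomial with mean $\ell/(3hm_j)=\kappa s_j/3\ge8s_j$. By Chernoff's inequality it is below $2s_j$ with probability at most $e^{-s_j}$. The total failure probability is at most $Mk\exp(-k^{3/5})$.

For statement 4, the failure probability at a given $u$ is at most
$$2^\ell m_j^{-\ell/2}=(128n_j)^{-C\ell/2}\le(128n_j)^{-K}.$$
By (1), the total failure probability is at most $\sum_jm_j2^{-K}\le M2^{-K}$. ∎

### Proof of Proposition 4

Fix an outcome as in Lemma 9. Give every core vertex that received an offer one of the colors offered to it.

Within each class, greedily give the leftover vertices distinct reserved colors from their lists. Statements 2 and 3 make this possible. A reserved color is then used in only one level and on only one label, hence at most once in each clique. Different cliques of one level have no edges between them, so the core is properly colored.

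Now consider $u=u_{N,S}$, where $N$ has level $j$ and label $a$. Every color $c$ appearing on $N$ satisfies at least one of the following:

- it appears on a vertex of $N$ in a bad block;
- it is popular and flagged;
- $a_j(c)=a$.

Indeed, the first two cases cover type 1, and the last covers types 2 and 3. By Lemma 7 and statements 1 and 4, fewer than $\ell/4+\ell/4+\ell/2=\ell$ colors of $L(u)$ appear on $N$. So $u$ has an available color. The pasted vertices are pairwise nonadjacent, so the coloring extends to all of $G$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

We combine a potential function in the style of Erdős and Selfridge [8] with a count of Hall obstructions like Walkup's [10].

Fix an integer $D$ with
$$(40eD)^2(24/25)^{D/2}\le1/4.\tag{3}$$
Let $G$ be any $n$-vertex graph, let $k=\chi_\ell(G)$, and let $K=\lceil A(k+\ln n)\rceil$, where $A$ is sufficiently large in terms of $D$. We show that every $K$-assignment $L$ has a packing.

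The *board* of a vertex $v$ is the $K\times K$ array of *cells* $[K]\times L(v)$. Its rows and columns are its *lines*. We will select a set $\Gamma_v$ of cells in each board such that:

- $\Gamma_u\cap\Gamma_v=\emptyset$ for every edge $uv$;
- each $\Gamma_v$ contains a transversal, that is, a set with exactly one cell in every line.

Setting $\varphi_i(v)=c$ when $(i,c)$ lies in the transversal of $v$ then gives an $L$-packing.

A *rectangle* of order $s$, where $1\le s\le(K+1)/2$, is a pair $(I,J)$. Here $I$ is a set of $s$ parallel lines of a board, and $J$ is a set of $K+1-s$ lines in the other direction. Its cells are the intersections of these lines. By Hall's theorem, $\Gamma_v$ contains a transversal if it meets every rectangle of its board.

### Slots and weights

Give each pair $(i,c)$ an independent uniform *round* in $[2D]$, common to all boards. Each row of a board has $D$ *slots*, consisting of its cells of rounds $1,\dots,D$ respectively. Each column has $D$ slots, consisting of its cells of rounds $D+1,\dots,2D$ respectively.

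For a rectangle $(I,J)$ and a slot $Y$ of a line in $I$, let $q(Y,J)$ be the fraction of cells of $Y$ outside the lines of $J$. The *weight* of the rectangle is
$$\prod_Y\tfrac65\,q(Y,J),$$
where the product runs over the $Ds$ slots of the lines in $I$.

**Claim.** *The rounds can be chosen so that every slot has at least $\mu:=K/(4D)$ cells, and the rectangles of each board have total weight less than $1$.*

*Proof.* A slot has fewer than $\mu$ cells with probability at most $e^{-\mu/4}$, and there are $2DKn$ slots.

Fix a rectangle $(I,J)$ of order $s>K/(40D)$. Call a line of $I$ *exceptional* if one of its slots has fewer than $3\mu/4$ cells in the lines of $J$, or more than $3\mu/2$ cells outside them. Since $|J|\ge K/2$, Chernoff's inequality bounds the probability of this by $2De^{-\mu/32}$.

These events are independent for the lines of $I$. So at least $s/2$ of the lines are exceptional with probability at most
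$$2^K(2De^{-\mu/32})^{s/2}=e^{-\Omega_D(K^2)}.$$
There are at most $2n4^K$ rectangles. For large $A$, a union bound therefore gives an outcome in which all slots have at least $\mu$ cells, and every rectangle of order $s>K/(40D)$ has fewer than $s/2$ exceptional lines.

Fix this outcome. A board has at most $2(eK/s)^{2s}$ rectangles of order $s$.

If $s>K/(40D)$, the slots of nonexceptional lines have $q\le2/3$. So each such rectangle has weight at most
$$(6/5)^{Ds}(2/3)^{Ds/2}=(24/25)^{Ds/2}.$$
By (3), the rectangles of order $s$ have total weight at most $2\cdot4^{-s}$.

If $s\le K/(40D)$, then always $q\le s/\mu$. The rectangles of order $s$ have total weight at most
$$2\bigl[(eK/s)^2(5Ds/K)^D\bigr]^s\le2\bigl[(40eD)^2\,8^{-D}\bigr]^s\le2\cdot4^{-s}.$$

Summing over $s$ gives at most $2/3$. ∎

### Selecting the cells

We select one cell from every slot. There is one step for each pair of a row index and a round in $\{1,\dots,D\}$. There is also one step for each pair of a color and a round in $\{D+1,\dots,2D\}$. Each step treats the corresponding slot simultaneously in all boards that have it.

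When a cell is selected from a slot $Y$, we update every weight in that board which contains a factor $\frac65q(Y,J)$. The factor is replaced by $0$ if the cell lies in a line of $J$, and by $1$ otherwise.

Call a cell of $Y$ *safe* if selecting it does not increase the total weight of the board. Let $\Psi$ be the current sum of the weights involving $Y$. If the cell is chosen uniformly, the new sum has expectation $5\Psi/6$. By Markov's inequality, at least one sixth of the cells of $Y$ are safe; if $\Psi=0$, all are safe. So there are at least $K/(24D)\ge k$ safe cells.

Use the sets of safe cells as lists. Since $G$ is $k$-choosable, all vertices taking part in the step can select safe cells so that adjacent vertices select different ones.

Let $\Gamma_v$ be the set of cells selected by $v$ over all steps. A given pair $(i,c)$ can be selected in only one step, which is determined by its round. Hence adjacent vertices have disjoint sets $\Gamma_v$.

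At the end, every weight is $0$ or $1$, and the total in each board is less than $1$. So every weight is $0$, which means that $\Gamma_v$ meets every rectangle of its board. This gives the required packing. ∎

## 6. Remaining questions

The largest value of $\chi^\star_\ell$ among graphs with a given $\chi_\ell$ is not bounded by any linear function, and it is at most exponential. Its true growth remains open. Our argument does not decide the analogous conjecture of [4] for correspondence coloring.
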